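# Resilience of Rademacher chaos from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aigner-Horev, Rosenberg and Weiss bounded the probability that $r$ adversarial sign flips can force a decoupled Rademacher chaos of degree $d$ to take a prescribed value. Their proof uses the Kolmogorov–Rogozin inequality, the Adamczak–Wolff concentration theorem and an Orlicz-norm estimate for chaoses. We give a self-contained proof of about two pages that uses none of these. It rests on one summation-by-parts identity, applied to a power function and to a clipped linear function. The same proof gives explicit constants and smaller powers of the logarithm, and it does not need the chaos to be decoupled.

## 1. Introduction

Let $\xi$ be uniform on $\{\pm1\}^N$, and put $\xi_S=\prod_{j\in S}\xi_j$. We identify each function on the cube with its expansion in the orthonormal monomials $\xi_S$. A *chaos of degree $k$* is a linear combination of the $\xi_S$ with $|S|=k$. We write $\partial_j$ for the partial derivative in $\xi_j$, $\partial_S=\prod_{j\in S}\partial_j$, and $\|g\|_p=(\mathbb E|g|^p)^{1/p}$. Logarithms are natural.

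The *resilience* $\operatorname{Res}^f_x$ is the least number of signs of $\xi$ that must be flipped to make $f$ equal to $x$. It is infinite if $f$ never equals $x$.

### 1.1 Previous results

Bandeira, Ferber and Kwan [BFK] introduced this problem for linear forms. They showed that with $N$ nonzero coefficients the resilience is $\Omega(\log\log N)$ with high probability, and that this is tight. The case of no flips is the polynomial Littlewood–Offord problem. For that problem an optimal bound is now known in terms of a different parameter, the number of disjoint top-degree monomials; see [G].

For resilience in arbitrary degree, the best result we know is the main theorem of Aigner-Horev, Rosenberg and Weiss [ARW]. It concerns a nonzero *decoupled* chaos
$$
f=\sum_{a\in[n]^d}f_a\,\xi_{(1,a_1)}\cdots\xi_{(d,a_d)}
$$
in $N=dn$ variables indexed by $[d]\times[n]$. Its statement uses the following notation.

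- $\|\cdot\|_F$ is the Euclidean norm of an array, so $\|f\|_F=\|f\|_2$.
- For $I\subseteq[d]$ and $a\in[n]^I$, the slice $f_{I,a}$ is the array obtained by fixing the indices in $I$ to be $a$.
- $A_i$ is the coefficient array written as a matrix. Its rows are indexed by the $i$-th index, and its columns by $u\in[n]^{[d]\setminus\{i\}}$. Put $\varphi(u)=\{(b,u_b):b\ne i\}$.
- For $k=2s\in\{2,4,\dots,2d-2\}$, a $k$-tuple $\ell=((b_1,c_1),\dots,(b_s,c_s),(b_1,c'_1),\dots,(b_s,c'_s))$ is *relevant* if the $b_\nu$ are distinct elements of $[d]\setminus\{i\}$ and $c_\nu\ne c'_\nu$ for all $\nu$.

Define
$$
D_{i,k}^2=\sum_{\text{relevant $k$-tuples }\ell}\Bigg(\sum_{u,v:\ \varphi(u)\triangle\varphi(v)=\ell}(A_i^{\mathsf T}A_i)_{uv}\Bigg)^2,
\qquad D_i=\max_kD_{i,k}. \tag{1}
$$
As in [ARW], the inner sum identifies $\ell$ with its set of entries. There $D_{i,k}$ is written $\|\Game_{i,k}f\|$, and $\max_iD_i$ is written $\|\Game f\|$.

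**Theorem A** ([ARW, Theorem 1.7]). *Let $d\ge2$, $n=\omega(d^d)$ and $r\in[n]$. Then*
$$
\begin{aligned}
\sup_x\mathbb P(\operatorname{Res}^f_x\le r)\le{}& O_d(1)\log^{d/2}(n)\sum_{\emptyset\ne I\subseteq[d]}r^{|I|}\max_{a\in[n]^I}\frac{\|f_{I,a}\|_F}{\|f\|_F}\\
&+O_d(1)\exp\Bigg(-\Omega_d(1)\bigg(\frac{\|f\|_F^2}{\max_iD_i}\bigg)^{1/\Theta_d(1)}\Bigg).
\end{aligned}
$$

Here $O_d(1)$ is exponential in $d$ and $\Theta_d(1)$ is linear in $d$. We know of no proof other than the original one. For chaos that is not decoupled, [ARW] treats degree two, at the cost of a fourth root.

### 1.2 What is new

The main contribution is a short proof of Theorem A. The proof is easiest to write for a more general statement.

**Theorem 1.** *Let $f$ be a chaos of degree $d\ge2$ in $N$ variables, with $\|f\|_2=1$. Let $J\subseteq[N]$ and $m\ge1$ be such that every monomial of $f$ has exactly $m$ variables in $J$. (One may always take $J=[N]$ and $m=d$.) Put*
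$$
V=\frac1m\sum_{j\in J}(\partial_jf)^2,\qquad \gamma=\max_{k\ge1}\|V_k\|_2,\qquad \mu_k=\max_{|S|=k}\|\partial_Sf\|_2,
$$
*where $V_k$ is the degree-$k$ part of $V$. For an integer $r\ge1$, put*
$$
B=\sum_{k=1}^d\binom rk(2e)^k(2+\log N)^{(d-k)/2}\mu_k .
$$
*Then*
$$
\sup_x\mathbb P(\operatorname{Res}^f_x\le r)\le 12B+3\exp\Big(-\tfrac1{18}\gamma^{-1/(d-1)}\Big).
$$

The last term is read as $0$ when $\gamma=0$, and likewise below when $\min_iD_i=0$.

**Corollary 2.** *For every nonzero decoupled chaos of degree $d\ge2$ and all integers $n,r\ge1$,*
$$
\begin{aligned}
\sup_x\mathbb P(\operatorname{Res}^f_x\le r)\le{}&12\sum_{\emptyset\ne I\subseteq[d]}(2er)^{|I|}\big(2+\log (dn)\big)^{(d-|I|)/2}\max_{a\in[n]^I}\frac{\|f_{I,a}\|_F}{\|f\|_F}\\
&+3\exp\Bigg(-\frac1{18}\bigg(\frac{\|f\|_F^2}{\min_iD_i}\bigg)^{1/(d-1)}\Bigg).
\end{aligned}
$$

For $n\ge d$ we have $2+\log(dn)\le5\log n$. So Corollary 2 contains Theorem A, including its stated dependence on $d$. It also contains the refined form [ARW, Theorem 3.1], whose exponential part is a sum of $2^d-1\ge3$ terms, each involving one of the $D_i$.

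Compared with Theorem A, the power $d/2$ of the logarithm drops to $(d-|I|)/2$, $\max_iD_i$ becomes $\min_iD_i$, and the condition on $n$ disappears.

### 1.3 Comparison of the proofs, and credit

From [ARW] we keep the idea of comparing the largest change caused by $r$ flips with the size of a gradient. The tools are replaced as follows.

| Task | Proof in [ARW] | Proof here |
|---|---|---|
| Small-ball bound | Split into $2^d-1$ events, condition on all but one block in each, and apply Kolmogorov–Rogozin | Identity (2) with a clipped linear function, with no conditioning |
| Effect of $r$ flips | Telescoping, an induction over blocks, and an Orlicz-norm bound from de la Peña–Giné | Taylor's formula and Lemma 4 |
| Lower tail of the gradient | Adamczak–Wolff, and a computation of all expected derivative tensors | Lemma 4 again |

Lemma 4 is itself a short consequence of (2). Apart from what is proved below, Theorem 1 and Corollary 2 use only the inequalities of Hölder, Minkowski and Markov.

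The two lemmas are classical. Identity (2) is Stein's exchangeable-pair identity [S] on the cube. Testing it against a clipped linear function is the concentration-inequality device of Stein's method; see Ho and Chen [HC], and Chen and Fang [CF, Lemma 2.1]. Lemma 4 is Bonami's inequality [B]. We derive it from Chatterjee's moment argument [C, Theorem 1.5(iii)] by induction on the degree. The passage from moments to tails is standard [O, Chapter 9].

## 2. The identity

Write $g^{(j)}$ for $g$ evaluated at $\xi$ with the $j$-th sign flipped. Then $g-g^{(j)}=2\xi_j\partial_jg$, and $\partial_jg$ does not depend on $\xi_j$.

**Lemma 3.** *Suppose that every monomial of $g$ has exactly $m$ variables in $J$. Then for every $h:\mathbb R\to\mathbb R$,*
$$
4m\,\mathbb E[g\,h(g)]=\mathbb E\sum_{j\in J}\big(g-g^{(j)}\big)\big(h(g)-h(g^{(j)})\big). \tag{2}
$$

*Proof.* Flipping $\xi_j$ preserves the measure and exchanges $g$ with $g^{(j)}$. So the $j$-th term has expectation $2\,\mathbb E[(g-g^{(j)})h(g)]$. Finally, $\sum_{j\in J}(g-g^{(j)})=2mg$, as one checks on each monomial. ∎

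Taking $h(y)=y$ gives
$$
\sum_{j\in J}\|\partial_jg\|_2^2=m\|g\|_2^2. \tag{3}
$$

**Lemma 4.** *If $g$ is a chaos of degree $k$ and $p\ge3$ is real, then $\|g\|_p\le(p-1)^{k/2}\|g\|_2$.*

*Proof.* We use induction on $k$; the case $k=0$ is trivial. Let $h(y)=|y|^{p-2}y$. The derivative $h'(y)=(p-1)|y|^{p-2}$ is convex, so
$$
(y-z)(h(y)-h(z))\le\tfrac12(y-z)^2\big(h'(y)+h'(z)\big).
$$
Insert this in (2), with $J=[N]$ and $m=k$. By flip symmetry the two $h'$ terms contribute equally, so
$$
k\,\mathbb E|g|^p\le(p-1)\,\mathbb E\Big[|g|^{p-2}\sum_j(\partial_jg)^2\Big].
$$
Hölder's inequality now gives
$$
k\|g\|_p^2\le(p-1)\Big\|\sum_j(\partial_jg)^2\Big\|_{p/2}\le(p-1)\sum_j\|\partial_jg\|_p^2. \tag{4}
$$
Each $\partial_jg$ is a chaos of degree $k-1$. By induction and (3), the right side is at most $(p-1)^k\,k\|g\|_2^2$. ∎

## 3. Proof of Theorem 1

Fix $x$. Let $\xi^{\oplus T}$ be $\xi$ with the signs in $T$ flipped, and put
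$$
\Delta=\max_{|T|\le r}\big|f(\xi^{\oplus T})-f(\xi)\big|.
$$

**Step 1: the small-ball bound.** Let $t>0$, and define
$$
G=\{\operatorname{Res}^f_x\le r,\ \Delta\le t,\ V\ge\tfrac12\},\qquad h(y)=\max\{-2t,\min\{y-x,2t\}\}.
$$
Apply (2) to $f$ and $h$. Since $h$ is nondecreasing, every summand on the right is nonnegative at every point of the cube.

On $G$ we have $|f-x|\le\Delta\le t$. As $r\ge1$, we also have $|f^{(j)}-x|\le2t$ for every $j$. So no clipping occurs on $G$, and there the sum in (2) equals $\sum_{j\in J}(f-f^{(j)})^2=4mV\ge2m$. Hence
$$
2m\,\mathbb P(G)\le4m\,\mathbb E[f\,h(f)]\le 8mt\,\mathbb E|f|\le8mt .
$$
It follows that
$$
\mathbb P(\operatorname{Res}^f_x\le r)\le4t+\mathbb P(\Delta>t)+\mathbb P(V<\tfrac12). \tag{5}
$$

**Step 2: $\Delta$ is rarely large.** Taylor's formula for the multilinear polynomial $f$ reads
$$
f(\xi^{\oplus T})-f(\xi)=\sum_{\emptyset\ne S\subseteq T}(-2)^{|S|}\xi_S\,\partial_Sf(\xi). \tag{6}
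$$
Thus $\Delta\le\sum_{k=1}^d\binom rk2^k\max_{|S|=k}|\partial_Sf|$.

Take $p=3+\log N$, so that $N^{1/p}\le e$. There are at most $N^k$ sets $S$ of size $k$, and each $\partial_Sf$ is a chaos of degree $d-k$. By Lemma 4,
$$
\Big\|\max_{|S|=k}|\partial_Sf|\Big\|_p\le\Big(\sum_{|S|=k}\|\partial_Sf\|_p^p\Big)^{1/p}\le e^k(p-1)^{(d-k)/2}\mu_k .
$$
Therefore $\|\Delta\|_p\le B$. By (3) we have $N\mu_1^2\ge d$, so $B\ge\mu_1\ge1/N$. Markov's inequality gives
$$
\mathbb P(\Delta>eB)\le e^{-p}\le 1/N\le B. \tag{7}
$$

**Step 3: $V$ is rarely small.** By (3), $\mathbb EV=1$. We have $\xi_S\xi_{S'}=\xi_{S\triangle S'}$, and $|S\triangle S'|$ is even when $|S|=|S'|=d-1$. Hence
$$
V-1=V_2+V_4+\dots+V_{2d-2}.
$$
If $\gamma=0$, then $V\equiv1$ and $\mathbb P(V<\frac12)=0$. Otherwise put $q=\frac16\gamma^{-1/(d-1)}$. We claim that
$$
\mathbb P(V<\tfrac12)\le3e^{-q/3}. \tag{8}
$$
If $q<3$, the right side exceeds $1$. If $q\ge3$, Lemma 4 and the binomial theorem give
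$$
\|V-1\|_q\le\gamma\sum_{k=1}^{d-1}(q-1)^k\le\gamma q^{d-1}\le\tfrac16 .
$$
Markov's inequality then gives $\mathbb P(V<\frac12)\le3^{-q}$, which implies (8).

Now take $t=eB$ in (5) and insert (7) and (8). Since $4e+1<12$, the theorem follows. ∎

## 4. Proof of Corollary 2

This is a translation of notation. The statement is invariant under scaling, so assume $\|f\|_F=1$.

If $S$ contains two variables of one block, then $\partial_Sf=0$. Otherwise $S=\{(b,a_b):b\in I\}$ for some $I$ and $a$, and $\|\partial_Sf\|_2=\|f_{I,a}\|_F$. Hence
$$
\binom rk\mu_k\le \sum_{|I|=k}r^{|I|}\max_{a\in[n]^I}\|f_{I,a}\|_F .
$$

Choose $i$ to minimise $D_i$, and take $J=\{i\}\times[n]$ and $m=1$. Since $\partial_{(i,c)}f=\sum_u(A_i)_{cu}\,\xi_{\varphi(u)}$, we get
$$
V=\sum_{u,v}(A_i^{\mathsf T}A_i)_{uv}\,\xi_{\varphi(u)\triangle\varphi(v)} .
$$
So the inner sum in (1) is the coefficient of $\xi_\ell$ in $V$. Every nonempty set $\varphi(u)\triangle\varphi(v)$ is the set of entries of at least one relevant tuple. Thus $\|V_k\|_2\le D_{i,k}$ for $k=2,4,\dots,2d-2$, and so $\gamma\le D_i$. Theorem 1, with $N=dn$, gives the claim. ∎

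This completes the proof of Theorem A.

## 5. A complement in degree two

This section is not needed for the main theorem. In degree two, [ARW] also gives bounds in terms of the stable rank $\operatorname{sr}(M)=\|M\|_F^2/\|M\|_{\mathrm{op}}^2$. The same method yields these.

**Proposition 5.** *Let $M\ne0$ be a symmetric $N\times N$ matrix with zero diagonal, and let $f=\xi^{\mathsf T}M\xi$. Let $\alpha=\max_{i,j}|M_{ij}|$. Let $s$ be the largest number of nonzero entries in a row, and let $\rho$ be the largest Euclidean norm of a row. There are absolute constants $C,c>0$ such that, for all integers $r\ge1$,*
$$
\sup_x\mathbb P(\operatorname{Res}^f_x\le r)\le Cr\,\frac{\min\{s\alpha,\rho\sqrt{\log N}\}+\alpha\min\{r,s\}}{\|M\|_F}+e^{-c\operatorname{sr}(M)} .
$$

For such matrices, [ARW, Theorem C.1] gives the fourth root of this bound, plus $O(1/N)$. Taking $M=\left(\begin{smallmatrix}0&W\\W^{\mathsf T}&0\end{smallmatrix}\right)$ gives the bilinear bound [ARW, Theorem 1.2], with the logarithm taken of the total number of variables.

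*Proof.* Scale so that $\|M\|_F^2=\frac12$, which makes $\|f\|_2=1$. We use (5) with $J=[N]$ and $m=2$.

By (6), $\Delta\le4r\max_j|(M\xi)_j|+4r\alpha\min\{r,s\}$. The maximum never exceeds $s\alpha$, and it can also be bounded as in Step 2. With $p=3+\log N$, we get
$$
\|\Delta\|_p\le B':=4r\min\{s\alpha,\,e\rho\sqrt{p-1}\}+4r\alpha\min\{r,s\}.
$$
Since $\rho\le s\alpha$, we have $B'\ge2\rho=\mu_1\ge1/N$. So (7) holds with $B'$ in place of $B$, and for $t=eB'$ the first two terms of (5) total at most $12B'$.

Next, $V=\xi^{\mathsf T}Q\xi$ with $Q=2M^2$. This matrix is positive semidefinite, with trace $1$ and operator norm $\lambda=1/\operatorname{sr}(M)$. The degree-two chaos $g=V-1$ has $\partial_jg=2(Q\xi)_j-2Q_{jj}\xi_j$, so
$$
\sum_j(\partial_jg)^2\le8\,\xi^{\mathsf T}Q^2\xi+8\sum_jQ_{jj}^2\le8\lambda(g+2).
$$
Put $q=1/(312\lambda)$. If $q\ge3$, the first inequality in (4) gives $\|g\|_q^2\le(\|g\|_q+2)/78$, and hence $\|g\|_q\le\frac16$. As in Step 3, it follows that, whatever the value of $q$,
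$$
\mathbb P(V<\tfrac12)\le3e^{-\operatorname{sr}(M)/936}.
$$

It remains to remove the factor $3$. We have $\operatorname{Var}V\le2\operatorname{tr}Q^2\le2$, so the one-sided Chebyshev inequality gives $\mathbb P(V<\frac12)\le 2/(2+\frac14)=\frac89$. Take the geometric mean of the two bounds, with weights $\frac1{20}$ and $\frac{19}{20}$. Since $3(8/9)^{19}<1$, this gives $\mathbb P(V<\frac12)\le e^{-c\operatorname{sr}(M)}$. ∎
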